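\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\np}{\medskip\noindent}
\newcommand{\point}[1]{\np\refstepcounter{subsection}{\bf\thesubsection. #1.}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\pagestyle{plain}
\title{Generalized root systems: quotients and rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov and Fioresi proved that a quotient of a generalized root system (GRS)
is again a GRS. We deduce this theorem from a single averaging argument.
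Applying it to a shortest root, we then obtain a two-page proof of their
classification of the irreducible GRSs of rank 2 up to isomorphism.
We also include short proofs that these GRSs are equivalent to quotients of
root systems, and of the rule describing virtual reflections in such quotients.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Projecting a root system along some of its simple roots usually destroys its
reflections. Kostant showed, however, that the angle between two projected roots
still governs whether their sum and difference are projected roots,
\cite[Theorem 2.3]{Ko}. His argument computes traces in modules over the
corresponding Lie algebra; Brundan and Goodwin, \cite[Section 2]{BG}, study the
same projections by means of dominant lifts. Dimitrov and Fioresi, \cite{DF},
took Kostant's property as the definition of a generalized root system (GRS).
Their main theorem about quotients, \cite[Theorem 3.1]{DF}, says that the
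property is always inherited by such projections. They also classified the
irreducible GRSs of rank 2, \cite[Theorem 5.2]{DF}. Cuntz and M\"uhlherr,
\cite{CM}, rely on the latter result in their classification of GRSs of all
ranks up to equivalence.

\np
Our purpose is to simplify the proofs of these theorems. No result of \cite{DF}
is assumed.

\np
The quotient theorem is proved in \cite{DF} by projecting along one root at a
time and distinguishing cases according to the signs of four inner products.
We keep the reduction to one root, but replace the cases by one observation:
\emph{a projected root is an average of all its lifts, with strictly positive
weights}. Inequalities between inner products then descend to the quotient
together with their cases of equality. Averaging is a familiar tool for root
systems, where a Weyl group or a trace is available. Here it comes directly
from the axioms.

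\np
The classification in rank 2 occupies Section 1.6, Theorem 5.1, Proposition 5.3,
and the Appendix of \cite{DF}, and involves more than twenty subcases. From that
proof we borrow the slicing of a GRS into levels parallel to a root $x$, as well
as the use of multiples of $x$ to estimate the size of a level. We depart from
it by taking $x$ to be a \emph{shortest} root, rather than a root of largest
multiplier. This keeps the levels at distance at least $\frac{\sqrt3}{2}\|x\|$
from each other. Twelve of the sixteen families are then read off from the single
inequality \eqref{eq:main}, and the other four come from two short computations.
No preliminary bound on multipliers is needed, and neither are bases, highest
roots, or subsystems.

\np
Section \ref{sec:def} contains the definitions, and Section \ref{sec:quot} the
quotient theorem. In Section \ref{sec:wall} we prove the other result headed
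``Main Theorem'' in \cite{DF}, namely their Theorem 4.3, using a longest element
in place of the original computation with modules. We claim no novelty for that
device, which is standard in the study of parabolic subgroups and wall crossing,
see \cite{Ho}, \cite{BH}, and \cite{IW}. Section \ref{sec:two}, which is
independent of Section \ref{sec:wall}, treats rank 2.

\section{Definitions and elementary properties}\label{sec:def}

\point{Definitions} The terminology is that of \cite{DF}.

\begin{definition}
A \emph{GRS} of rank $n$ is a non-empty finite set $R$ which spans an
$n$-dimensional Euclidean space $V$ and whose elements, the \emph{roots},
obey the following rules:
\begin{enumerate}
\item[(R1)] if $\ip\beta\gamma<0$, then $\beta+\gamma\in R$;
\item[(R2)] if $\ip\beta\gamma>0$, then $\beta-\gamma\in R$;
\item[(R3)] if $\ip\beta\gamma=0$, then both or neither of $\beta\pm\gamma$
belong to $R$.
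\end{enumerate}
\end{definition}

\noindent
A GRS is \emph{irreducible} unless it is a union of two mutually orthogonal GRSs
of positive rank. An \emph{equivalence} of irreducible GRSs is a linear
isomorphism carrying one onto the other; a conformal equivalence is an
\emph{isomorphism}.

\np
Subtracting a nonzero root from itself shows that $0\in R$, and (R3) with
$\beta=0$ then gives $R=-R$. We will often use the axioms in the following form:
for roots $\beta$ and $\gamma$,
\begin{align}
\beta+\gamma\notin R\ &\Longrightarrow\ \ip\beta\gamma\geq0,
\text{ with equality exactly when }\beta-\gamma\notin R;\label{eq:plus}\\
\beta-\gamma\notin R\ &\Longrightarrow\ \ip\beta\gamma\leq0,
\text{ with equality exactly when }\beta+\gamma\notin R.\label{eq:minus}
\end{align}
If $\alpha$ is a shortest nonzero root on the line $\RR\alpha$, repeated
subtraction of $\alpha$ shows that the roots on this line are
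$0,\pm\alpha,\dots,\pm m\alpha$ for some $m$. Such an $\alpha$ is
\emph{primitive}, and $m$ is its \emph{multiplier}.

\point{Strings}

\begin{proposition}\label{prop:string}
Let $\alpha\neq0$ be a root, let $\nu\in V$ be orthogonal to $\alpha$, and assume
that $T=\{t\in\RR\mid \nu+t\alpha\in R\}$ is not empty.
\begin{enumerate}
\item[(i)] If $t\in T$ is positive, then $T$ contains $t-1,t-2,\dots$, up to and
including the first negative term. The mirror statement holds for negative $t$.
\item[(ii)] The vector $\nu$ is an average of all the roots $\nu+t\alpha$,
$t\in T$, with strictly positive weights.
\end{enumerate}
\end{proposition}

\begin{proof}
By (R2) we may step from any positive $s\in T$ to $s-1$. If we arrive at $0$ from
$1$, then (R3) allows one more step. This proves (i). Hence either $T=\{0\}$ or
$T$ contains numbers of both signs, which gives (ii).
\end{proof}

\noindent
In particular, the \emph{$\alpha$-string} $R\cap(\beta+\ZZ\alpha)$ through a root
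$\beta$ has no gaps.

\section{Quotients}\label{sec:quot}

\point{Definition} For $I\subset R$, let $\pi_I$ be the orthogonal projection of
$V$ onto $V/I:=(\Span I)^\perp$, and put $R/I:=\pi_I(R)$. A \emph{base} of $R$ is
a basis $S\subset R$ of $V$ in which the coordinates of each root are integers,
all non-negative or all non-positive. If $I\subset S$, we put
$S/I:=\pi_I(S\setminus I)$.

\point{Main theorem}

\begin{theorem}\label{thm:quot}
Let $R$ be a GRS and let $I\subset R$. Then $R/I$ is a GRS in $V/I$.
If $I$ is contained in a base $S$ of $R$, then $S/I$ is a base of $R/I$.
\end{theorem}

\begin{proof}
The second statement holds because $\pi_I$ simply deletes the coordinates
indexed by $I$. For the first we may assume that $I$ consists of one nonzero root
$\alpha$: in general, project along one element of $I$, then along the images of
the others, and use induction.

\np
The set $\bar R:=R/I$ is finite, spans $V/I$, and satisfies $\bar R=-\bar R$.
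Let $\mu,\nu\in\bar R$ and $\mu+\nu\notin\bar R$. We claim that
\[
\ip\mu\nu\geq0,\quad\text{and equality implies }\mu-\nu\notin\bar R .
\]
Since $\nu$ may be replaced by $-\nu$, this yields all three axioms.

\np
Let $\beta$ and $\gamma$ run over the lifts of $\mu$ and $\nu$, i.e., their
preimages in $R$. No $\beta+\gamma$ is a root, so every $\ip\beta\gamma$ is
non-negative. By Proposition \ref{prop:string}(ii), $\ip\mu\nu$ is an average of
these numbers with strictly positive weights. Hence $\ip\mu\nu\geq0$.

\np
If equality holds, then every $\ip\beta\gamma$ vanishes, so by (R3) no
$\beta-\gamma$ is a root. Suppose that $\mu-\nu$ has a lift $\delta$. Then no
$\beta-\delta$ is a root, since it would be a lift $\gamma$ with
$\beta-\gamma=\delta$. Thus $\ip\beta\delta\leq0$ for every $\beta$, and averaging
gives
\[
0\geq\ip\mu\delta=\ip\mu{\mu-\nu}=\|\mu\|^2 .
\]
So $\mu=0$, contrary to $\mu+\nu\notin\bar R$.
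\end{proof}

\noindent
The comparison of $\delta$ with a lift of $\mu$ is adapted from the last subcase
of the proof in \cite{DF}.

\section{Quotients of root systems}\label{sec:wall}

\point{Notation} If $\alpha$ is a primitive root of a GRS, the \emph{virtual
reflection} $\sigma_\alpha$ permutes the roots by reversing each $\alpha$-string.

\np
Let $\Delta$ be a root system, with $0$ adjoined, and let $\Sigma$ be a base.
Fix $I\subset\Sigma$ and $\alpha\in\Sigma\setminus I$, and put
$K:=I\cup\{\alpha\}$ and $\bar\alpha:=\pi_I(\alpha)$. Let $w$ be the longest
element of the Weyl group of $K$. It preserves $\Delta$, fixes $V/K$ pointwise,
and maps $K$ onto $-K$, \cite[VI, \S1.6]{B}. Thus $\vartheta:=-w$ is an
automorphism of the Dynkin diagram of $K$. Put $I':=\vartheta(I)$.

\np
In \cite{DF}, $\vartheta$ is defined as the diagram automorphism which turns
finite-dimensional modules into their duals. The two definitions agree, because
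the dual of the simple module with highest weight $\lambda$ has highest weight
$-w\lambda$, \cite[VIII, \S7.5]{B}. The map $\varphi$ in
\cite[Theorem 4.3]{DF} is the restriction to $V/I$ of the map which is
$-\vartheta$ on $\Span K$ and the identity on $V/K$. That map is $w$.

\point{Virtual reflections}

\begin{theorem}\label{thm:wall}
The element $w$ restricts to an isometry $V/I\to V/I'$ which maps $\Delta/I$ onto
$\Delta/I'$ and $\sigma_{\bar\alpha}(\Sigma/I)$ onto $\Sigma/I'$.
\end{theorem}

\begin{proof}
Since $w(\Span I)=\Span I'$, we have $w\pi_I=\pi_{I'}w$. Hence $w$ maps
$\Delta/I$ onto $\Delta/I'$, and it maps
$\sigma_{\bar\alpha}(\bar\alpha)=-\bar\alpha$ to
$\tilde\alpha:=\pi_{I'}(\vartheta\alpha)$.

\np
Let $\beta\in\Sigma\setminus K$. The coordinates of a root are integers of one
sign, so the roots of $\Delta/I$ on the line $\pi_K(\beta)+\RR\bar\alpha$ form a
string beginning at $\pi_I(\beta)$. Likewise, the roots of $\Delta/I'$ on
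$\pi_K(\beta)+\RR\tilde\alpha$ form a string beginning at $\pi_{I'}(\beta)$.
As $w$ fixes $\pi_K(\beta)$ and sends $\bar\alpha$ to $-\tilde\alpha$, it maps the
first string onto the second in reverse order. Therefore
$w\sigma_{\bar\alpha}(\pi_I(\beta))=\pi_{I'}(\beta)$.
\end{proof}

\section{GRSs of rank 2}\label{sec:two}

\point{The sixteen families} Let $x,y$ be a basis of a Euclidean plane with
$\|x\|=1$, and put $c:=\ip xy$ and $q:=\|y\|^2$. To integers $m$ and
$\ell_1,\dots,\ell_N$ we attach the set
\[
\{0,\pm x,\dots,\pm mx\}\ \cup\
\left\{\pm(ky+tx)\ \middle|\ 1\leq k\leq N,\ \
t=-\tfrac{\ell_k}2,\,-\tfrac{\ell_k}2+1,\dots,\tfrac{\ell_k}2\right\}.
\]
Table \ref{tab} is the list of \cite[Section 5.2]{DF} in this notation. The only
change, apart from scaling, is that in the first three families the vector called
$y$ there is our $y-\frac{\ell_1}2x$. The last column is explained in
Section \ref{sec:real}.

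\begin{table}[ht]
\caption{Irreducible GRSs of rank 2}\label{tab}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|c|l|c|c|c|}
\hline
family & $m$ & $\ell_1,\dots,\ell_N$ & $c$ & $q$ & quotient\\ \hline
1(i)    & 1 & 1       & $|c|<1/2$ & $q>1/4$     & $A_2$\\
1(ii)   & 1 & 2       & $|c|<1$   & $1$         & $E_7^{1,7}$\\
1(iii)  & 1 & 3, 0    & 0         & $3/4$       & $E_8^{7,8}$\\ \hline
2(i)    & 2 & 2       & 0         & $q>1$       & $E_7^{2,7}$\\
2(ii)   & 2 & 2, 0    & 0         & $q>0$       & $E_8^{1,8}$\\
2(iii)  & 2 & 3       & $|c|<1/2$ & $9/4$       & $E_7^{3,7}$\\
2(iv)   & 2 & 3, 0    & 0         & $3/4<q<9/4$ & $E_8^{2,8}$\\
2(v)    & 2 & 4, 0    & 0         & $2$         & $E_8^{6,8}$\\
2(vi)   & 2 & 3, 2    & 0         & $3/4$       & $E_8^{6,1}$\\
2(vii)  & 2 & 4, 2    & 0         & $1$         & $E_8^{5,1}$\\
2(viii) & 2 & 5, 2    & 0         & $5/4$       & $E_8^{4,1}$\\ \hline
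3(i)    & 3 & 4       & 0         & $4$         & $E_7^{4,7}$\\
3(ii)   & 3 & 4, 0    & 0         & $2<q<4$     & $E_8^{3,8}$\\
3(iii)  & 3 & 5, 0    & 0         & $15/4$      & $E_8^{5,8}$\\
3(iv)   & 3 & 4, 4, 0 & 0         & $1$         & $E_8^{4,7}$\\ \hline
4       & 4 & 6, 0    & 0         & $6$         & $E_8^{4,8}$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:two}
Up to isomorphism, all irreducible GRSs of rank 2 occur in Table \ref{tab}.
\end{theorem}

\point{Levels} Let $R$ be an irreducible GRS of rank 2, let $x$ be a shortest
nonzero root, and let $m$ be its multiplier. After rescaling, choose orthonormal
coordinates with $x=(1,0)$. By Theorem \ref{thm:quot} the second coordinates of
the roots form a GRS of rank 1, say $\{0,\pm h,\dots,\pm Nh\}$ with $h>0$.
For $k\geq1$, the roots at \emph{level} $k$ are described by
\[
T_k:=\{t\in\RR\mid (t,kh)\in R\}.
\]
We call level $k$ \emph{wide} if it contains at least two roots.

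\np
By Proposition \ref{prop:string}(i), each element of $T_k$ is joined by unit steps
within $T_k$ to an element of $[0,1)$. There cannot be two elements in $[0,1)$,
since (R2) would produce a nonzero root shorter than $x$. So, for $1\leq k\leq N$,
\[
T_k=\{-a_k,-a_k+1,\dots,b_k\},\qquad \ell_k:=a_k+b_k\in\ZZ ,
\]
where $a_k,b_k>0$ if level $k$ is wide, and $T_k=\{0\}$ otherwise. Replacing $x$
by $-x$ interchanges $a_k$ and $b_k$. Since $T_1$ meets $[-\frac12,\frac12]$ and
$x$ is shortest,
\begin{equation}\label{eq:h}
h^2\geq\tfrac34,\qquad\text{and }h\geq1\text{ if }0\in T_1 .
\end{equation}

\begin{proposition}\label{prop:levels}
The levels have the following properties.
\begin{enumerate}
\item[(i)] Level $1$ is wide, and so is level $k$ whenever $1\leq k<N$.
\item[(ii)] If level $k$ is wide, then either $a_k=b_k=m-1$ or $a_k,b_k>m-1$.
\item[(iii)] If $\ell_k>m$, then $(kh)^2\leq b_k(m+1-b_k)$, and likewise for $a_k$.
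\item[(iv)] If $0\in T_2$, then $a_1=b_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $T_1=\{0\}$, subtracting $(0,h)$ shows that $T_{k+1}\subset T_k$ for
$k\geq1$. Then $R$ lies on the two axes and is reducible. So level 1 is wide and
$T_1$ has at least two elements $t\in[-1,1]$. For $k<N$ choose
$s\in T_{k+1}\cap[-1,1]$. By \eqref{eq:h} we have $st+(k+1)h^2>0$, and hence
$s-t\in T_k$, for each such $t$.

(ii) Choose $t\in T_k\cap(0,1]$. Subtracting $mx$ gives $t-m\in T_k$, so
$a_k\geq m-1$; by symmetry $b_k\geq m-1$. If, say, $a_k=m-1$, then $0\in T_k$ and
$-m\notin T_k$. By (R3) for $(0,kh)$ and $mx$ we get $m\notin T_k$, so $b_k=m-1$.

(iii) Apply \eqref{eq:minus} to the roots $(b_k,kh)$ and $(b_k-m-1,kh)$.

(iv) Subtract the roots at level 1 from $(0,2h)$.
\end{proof}

\point{Proof of Theorem \ref{thm:two} when level 2 is not wide}\label{sec:narrow}
By Proposition \ref{prop:levels}(i), $N\leq2$. Write $\ell:=\ell_1$, let
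$u:=(b_1,h)$ and $v:=(-a_1,h)$ be the ends of level 1, and put $y:=\frac12(u+v)$.
If $N=2$, then Proposition \ref{prop:levels}(iv) shows that $c=0$ and that the
root at level 2 is $2y$. So it remains to determine $m$, $\ell$, $c$, and $q$.

\np
Let $z$ be the root $v+(N-1)x$. Neither $u+z$ nor $u+z+x$ is a root. If
$\ell>m+N$, then $z+x$ is a root while neither $u-z$ nor $u-z-x$ is.
By \eqref{eq:plus}, $u$ is then orthogonal to both $z$ and $z+x$, contrary to
$\ip ux=b_1>0$. Together with Proposition \ref{prop:levels}(ii), this proves that
the positive integers $m$ and $\ell$ satisfy
\begin{equation}\label{eq:main}
2m-2\ \leq\ \ell\ \leq\ m+N .
\end{equation}

\np
{\bf A.} $N=1$. The solutions $(m,\ell)$ of \eqref{eq:main} are $(1,1)$, $(1,2)$,
$(2,2)$, $(2,3)$, $(3,4)$. By \eqref{eq:plus} for $u,v$ we have
$q\geq\ell^2/4$, with equality exactly when $\ell=m+1$. Since $a_1=\frac\ell2-c$
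and $b_1=\frac\ell2+c$, Proposition \ref{prop:levels}(ii) gives $c=0$ if
$\ell=2m-2$, and $|c|<\frac\ell2-m+1$ otherwise. These are the families 1(i),
1(ii), 2(i), 2(iii), 3(i).

\np
{\bf B.} $N=2$. By \eqref{eq:plus} for $u,z$ we have $q\geq\ell(\ell-2)/4$, with
equality exactly when $\ell=m+2$. By \eqref{eq:minus} for $u,v$ we have
$q<\ell^2/4$ if $\ell>m$. The solutions of \eqref{eq:main} are as follows.
\begin{itemize}
\item[--] $\ell=m+2$ and $m=1,2,3,4$. These give 1(iii), 2(v), 3(iii), 4.
\item[--] $\ell=m+1$ and $m=1,2,3$. The last two give 2(iv) and 3(ii). The first
does not occur, since $y$ would be a root shorter than $x$.
\item[--] $\ell=m$ and $m=1,2$. The second gives 2(ii). The first gives
$R=\{0,\pm u,\pm v,\pm u\pm v\}$ with $\|u\|=\|v\|$, which is 1(ii) with $u,v$
in the roles of $x,y$.
\end{itemize}

\point{Proof of Theorem \ref{thm:two} when level 2 is wide}
Here (i)--(iv) refer to Proposition \ref{prop:levels}. If $m\leq2$ and
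$2\leq k\leq N$, then $(kh)^2\geq3>(m+1)^2/4$, so (iii) forces $\ell_k\leq m$.

\np
{\bf A.} $m=1$. Then $T_2$ consists of two elements of $(-1,1)$. Moreover
$T_1\subset[-\frac32,\frac32]$: this is clear if $\ell_1=1$, and follows from
(iii) and \eqref{eq:h} otherwise. Hence $st+2h^2>0$, and so $s-t\in T_1$, for all
$s\in T_2$ and $t\in T_1$. This is impossible, as these differences outnumber the
elements of $T_1$.

\np
{\bf B.} $m=2$. By (ii), $T_2=\{0,\pm1\}$, and $T_3$ is empty, $\{0\}$, or
$\{0,\pm1\}$. By (iv), $a_1=b_1=:b$. The difference of the roots $(1,2h)$ and
$(-b,h)$ is not a root, so
\[
b\geq2h^2\geq\tfrac32 .
\]
If $(0,3h)$ were a root, subtracting $(-b,h)$ would give $b\in T_2$. Therefore
$N=2$, and the case of equality in \eqref{eq:minus} gives $b=2h^2$. Finally,
$b<3$ by (iii). With $y=(0,h)$ we obtain $\ell_1=2b\in\{3,4,5\}$ and
$q=\ell_1/4$. These are 2(vi), 2(vii), 2(viii).

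\np
{\bf C.} $m\geq3$. Let $k\geq2$ be the highest wide level, so that
$T_{k+1}\subset\{0\}$. By (ii), $b_k\geq m-1$ and $\ell_k\geq2m-2>m$. Hence (iii)
gives $(kh)^2\leq2b_k$, and in particular $kh^2\leq b_k$.

\np
If $t\in T_1$ and $t<-1$, then $(t,h)$ and $(b_k,kh)$ have negative inner
product, so $t+b_k\in T_{k+1}$ and $t=-b_k$. In particular there is at most one
such $t$. Since $a_1\geq m-1\geq2$, it follows that $m=3$, $a_1=b_k=2$, and
$T_{k+1}=\{0\}$. By symmetry $b_1=a_k=2$. Now $h\geq1$ by \eqref{eq:h}, and
$(kh)^2\leq4$ forces $k=2$ and $h=1$. By (i), $N=3$. This is 3(iv), and
Theorem \ref{thm:two} is proved. \qed

\point{Realization of the families}\label{sec:real}
We close with two complements to Theorem \ref{thm:two}. Label the simple roots
$\alpha_1,\dots,\alpha_l$ of a root system $X_l$ as in \cite{B}, and let
$X_l^{i,j}$ be its quotient by all simple roots except $\alpha_i$ and $\alpha_j$.
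The quotients in Table \ref{tab} are chosen from the list in
\cite[Theorem 5.5]{DF} so that they can be checked quickly.

\begin{theorem}\label{thm:real}
Each set in Table \ref{tab} is linearly equivalent to the quotient in its row.
Hence all irreducible GRSs of rank 2 are equivalent to quotients of root systems.
\end{theorem}

\begin{proof}
The case of $A_2$ is clear. Write a root $\sum n_r\alpha_r$ as $n_1n_2\dots n_l$.
By \cite[Plates VI and VII]{B}, the coordinatewise maxima and minima of the roots
with given $n_j$ are
\[
\begin{array}{l|cccc}
 & E_7,\ j=7 & E_8,\ j=8 & E_8,\ j=1 & E_8,\ j=7\\ \hline
n_j=0,\ \max & 1223210 & 22343210 & 01122221 & 12232101\\
n_j=1,\ \max & 2234321 & 23465431 & 13354321 & 22343211\\
n_j=2,\ \min &         & 23465432 & 22343210 & 01122221\\
n_j=2,\ \max &         & 23465432 & 23465432 & 23465421\\
n_j=3,\ \min &         &          &          & 23465431\\
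n_j=3,\ \max &         &          &          & 23465432
\end{array}
\]
The minimum for $n_j=1$ is $\alpha_j$, and no other positive values of $n_j$
occur. The quotient $X_l^{i,j}$ consists of the vectors
$n_i\bar\alpha_i+n_j\bar\alpha_j$, and its $\bar\alpha_i$-strings have no gaps.
Reading the $i$-th digits, we obtain the required set, with $\bar\alpha_i$ in
place of $x$ and $\bar\alpha_j+\frac{\ell_1}2\bar\alpha_i$ in place of $y$.
\end{proof}

\begin{proposition}
Every set in Table \ref{tab} is an irreducible GRS, and sets from different
families are inequivalent.
\end{proposition}

\begin{proof}
None of the sets lies on two lines through $0$, so none can be reducible. In each
family the largest multiplier is $m$. This number and the cardinality separate all
families except 2(ii) and 2(iii), in which the roots of multiplier 2 lie on two
lines and on one line respectively.

\np
Each of the families 2(vi), 2(vii), 2(viii), 3(iv) consists of a single set up to
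isometry. By Theorems \ref{thm:two} and \ref{thm:real} and the preceding
paragraph, the quotient in its row is isomorphic to that set, which is therefore
a GRS.

\np
For the other twelve families we use the notation of Section \ref{sec:narrow}.
It suffices to check the axioms for pairs at non-negative levels. Pairs within
level 0, and pairs containing $2y$, are immediate. The table shows that
$m-1\leq a_1,b_1<m+1$, and that $a_1=b_1$ if $0\in T_1$. This settles the pairs
with one member at level 0 and one at level 1, and the pairs $(s,h),(t,h)$ with
$st\geq0$. The conditions on $q$ express the axioms for the pairs $u,v$ and $u,z$
and, when $N=2$, for the mirror image of $u,z$. Any other pair $(s,h),(t,h)$ with
$st<0$ has inner product greater than $\ip uz\geq0$, and its difference is a root
because $|s-t|\leq\ell-N\leq m$.
\end{proof}

\begin{thebibliography}{CM}

\bibitem[B]{B} N. Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 4--6 and
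7--9, Springer, 2002 and 2005.

\bibitem[BH]{BH} B. Brink and R. B. Howlett, \emph{Normalizers of parabolic
subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999), 323--351.

\bibitem[BG]{BG} J. Brundan and S. M. Goodwin, \emph{Good grading polytopes},
arXiv:math/0510205.

\bibitem[CM]{CM} M. Cuntz and B. M\"uhlherr, \emph{A classification of generalized
root systems}, arXiv:2404.00278.

\bibitem[DF]{DF} I. Dimitrov and R. Fioresi, \emph{Generalized root systems},
arXiv:2308.06852.

\bibitem[Ho]{Ho} R. B. Howlett, \emph{Normalizers of parabolic subgroups of
reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980), 62--80.

\bibitem[IW]{IW} O. Iyama and M. Wemyss, \emph{Tits cone intersections and
applications}, preprint.

\bibitem[Ko]{Ko} B. Kostant, \emph{Root systems for Levi factors and
Borel--de Siebenthal theory}, arXiv:0711.2809.

\end{thebibliography}

\end{document}
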